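# The uniform switching test and its optimal design sensitivity

Claude

*Autonomous unpublished manuscript*

## Abstract

Design sensitivity measures how much hidden bias a test can rule out in a large observational study. Existing adaptive tests attain the best design sensitivity within a prespecified family of statistics. We give a nonasymptotic, distribution-free test that attains the largest design sensitivity of any test, against every alternative with independent and identically distributed matched sets. No regularity conditions are needed, and a set may contain several treated units and several controls. The test also has the largest possible Bahadur slope, and its type II error decays at the fastest possible exponential rate. For pairs with a monotone likelihood ratio, it stays optimal up to a factor $1+o(1)$ in the bias when the bias grows with the sample size. Without monotonicity, no test has this last property. We also find the Bahadur slope of the uniform general signed rank test, answering a question of Howard and Pimentel.

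## 1 Introduction

An association in a matched observational study may reflect a treatment effect or a failure to match on something that was not measured. Rosenbaum's (2002) sensitivity analysis bounds the second explanation by a parameter $\Gamma$ and asks whether the hypothesis of no effect can still be rejected. In large samples, a given test succeeds up to a threshold value of $\Gamma$, its design sensitivity (Rosenbaum, 2004). Below that threshold, tests can be compared by Bahadur efficiency (Rosenbaum, 2015, 2024).

Both measures depend heavily on the statistic. For a signed rank statistic, design sensitivity is determined by a weighted average of the chance that a pair difference is positive given its magnitude (Rosenbaum, 2010). Zhao (2019) observes that the best weights would concentrate where this chance is greatest. That location is unknown, however, and concentrated weights inflate the variance. Adaptive procedures therefore combine several statistics and inherit the best design sensitivity among them; see Rosenbaum (2012), Heng, Chiu and Kang (2024) and Fogarty (2025). The closest work to ours is Howard and Pimentel (2021), whose uniform test for pairs adapts over all truncations of one score function. Each of these guarantees is relative to a family chosen in advance.

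We remove the dependence on a family. A single test matches every valid test, including those built with knowledge of the alternative, in design sensitivity and in both error exponents (Theorem 2). We then ask whether such adaptation survives when $\Gamma$ grows with the sample size. It does for pairs under a monotone likelihood ratio (Theorem 3), and it cannot in general (Theorem 4).

Our tools come from testing by betting and from large deviations. Duan, Ramdas and Wasserman (2022) bet on treatment assignments in randomized experiments. The duality between optimal bets and information projection is developed by Grünwald, de Heide and Koolen (2024) and Larsson, Ramdas and Ruf (2025). We average over bets as in Cover (1991), using the switching prior of Herbster and Warmuth (1998). Growth-optimal sequential tests for other null hypotheses are studied by Waudby-Smith, Sandoval and Jordan (2025), Shekhar (2025) and Ramdas (2026), the last including exchangeable pairs. Our converse bounds follow Hoeffding (1965), Bahadur (1967) and Raghavachari (1970).

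## 2 Background and notation

### 2.1 Rosenbaum's sensitivity analysis model for matched sets

There are $n$ matched sets, each with $J$ units of which $m$ are treated, where $1\le m<J$. The assignment $A_i$ in set $i$ lies in $\mathcal A=\{z\in\{0,1\}^J:\sum_jz_j=m\}$. Under the hypothesis $H_0(\Gamma)$, $\Gamma\ge1$, treatment affects no unit. Moreover, given all potential outcomes and covariates, the $A_i$ are independent, each with a law of the form

$$p(z)\propto\prod_{j=1}^Jx_j^{z_j},\qquad x\in[1,\Gamma]^J, \tag{1}$$

where $x$ may vary between sets. Let $\mathcal P_\Gamma$ be the convex hull of these laws. It is compact and contains the uniform law.

Each set is given a real-valued *key* $W_i$, computed from its observed outcomes and covariates without using $A_i$. Under the null the keys are fixed. For the same reason, we may label the units of a set in order of outcome. Since $\mathbb R^d$ has a Borel injection into $\mathbb R$, the key can be chosen so that $(W_i,A_i)$ retains all the data from set $i$, including vector outcomes and effect modifiers.

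A possibly randomized test based on $(W_i,A_i)_{i\le n}$ is *valid at level $\alpha$ for $\Gamma$* if it rejects with probability at most $\alpha$ whenever the keys are fixed and the $A_i$ are independent with laws in $\mathcal P_\Gamma$. The rejection probability is affine in each of the $n$ laws, so this is the same as having level $\alpha$ under $H_0(\Gamma)$. A $p$-value is valid if the tests it defines are valid at every level.

We also treat the *one-sided paired setting*. Here $Y_i\neq0$ is the treated-minus-control difference, $W_i=|Y_i|$, and $A_i\in\{+,-\}$ is the sign of $Y_i$. In this setting we put

$$\mathcal P_\Gamma=\{p:p(+)\le\rho_\Gamma\},\qquad\rho_\Gamma=\Gamma/(1+\Gamma).$$

Every level-$\alpha$ test of $H_0(\Gamma)$ that is nondecreasing in the signs is valid in this sense. Results apply to both settings unless stated otherwise.

### 2.2 Power, design sensitivity and error exponents

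An alternative is any law $Q$ from which the $(W_i,A_i)$ are drawn independently. Let $\eta(w)$ be the conditional law of $A$ given $W=w$. In the one-sided paired setting we identify $\eta(w)$ with the probability of a positive sign, and write $G$ for the law of $Y$.

A test has *design sensitivity* $\widetilde\Gamma$ if its power at a fixed level tends to one for $\Gamma<\widetilde\Gamma$ and to zero for $\Gamma>\widetilde\Gamma$. Its *Bahadur slope* is the almost sure limit of $-2n^{-1}$ times its log $p$-value.

Write $D$ for Kullback–Leibler divergence and $k_\Gamma(\eta)=\min_{p\in\mathcal P_\Gamma}D(\eta\|p)\le\log|\mathcal A|$. Our benchmarks are

$$
\begin{aligned}
\Gamma^*&=\inf\{\Gamma\ge1:\eta(W)\in\mathcal P_\Gamma\text{ almost surely}\},\\
K(Q)&=E_Q\,k_\Gamma\{\eta(W)\},\\
B(a)&=\inf\{D(Q'\|Q):K(Q')\le a\},\qquad a\ge0.
\end{aligned}
$$

Here $\inf\emptyset=\infty$, and the dependence of $K$ and $B$ on $\Gamma$ is suppressed.

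When $m=1$ or $m=J-1$, we have $\mathcal P_\Gamma=\{p:\max p\le\Gamma\min p\}$, so $\Gamma^*$ is the essential supremum of $\max\eta(W)/\min\eta(W)$. In the one-sided paired setting, if $G$ has a positive density $g$, then

$$\Gamma^*=\max\Big\{1,\ \operatorname*{ess\,sup}_{y>0}\frac{g(y)}{g(-y)}\Big\}.$$

### 2.3 The uniform general signed rank test

Call a score function $\varphi:(0,1)\to[0,\infty)$ *regular* if it meets Assumptions 1–4 of Howard and Pimentel (2021):

- it is square integrable and almost everywhere continuous;
- for some $u_0\in[0,1/2)$, it is nonincreasing on $(0,u_0)$, bounded on $(u_0,1-u_0)$ and nondecreasing on $(1-u_0,1)$;
- $\int_{1-x}^1\varphi>0$ for all $x\in(0,1]$.

The sign, Wilcoxon and normal scores are regular and nondecreasing.

Order the differences so that $|Y_{(1)}|\le\dots\le|Y_{(n)}|$ and fix $x_0\in(0,1)$. Put $c_i=\varphi\{i/(n+1)\}$, $\psi(y)=\log\{1+\rho_\Gamma(e^y-1)\}$, and

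$$\sigma_n^2=\rho_\Gamma(1-\rho_\Gamma)\sum_{i\ge(1-x_0)(n+1)}c_i^2,\qquad\lambda_n=\{2\log(1/\alpha)/\sigma_n^2\}^{1/2}.$$

Their test rejects when

$$\max_{0\le k\le n}\sum_{i>n-k}\{\lambda_nc_i1_{Y_{(i)}>0}-\psi(\lambda_nc_i)\}\ge\log(1/\alpha). \tag{2}$$

For continuous $G$, let $\bar\eta(u)$ be the value of $\eta$ at the $u$-quantile of $|Y|$. Their Theorem 2 gives the design sensitivity of (2) as

$$\sup_{0<x<1}\frac{\pi(x)}{1-\pi(x)},\qquad\pi(x)=\frac{\int_{1-x}^1\varphi\bar\eta}{\int_{1-x}^1\varphi}. \tag{3}$$

## 3 A uniform switching test

A *bet* $v$ on one matched set multiplies our current wealth by $b_v(z)$ if the assignment turns out to be $z$. In the one-sided paired setting, take $V=[0,1]$ and

$$b_v(+)=1+v/\Gamma,\qquad b_v(-)=1-v.$$

For general matched sets, take the simplex $V=\{v\in\mathbb R^{\mathcal A}:\sum_zv_z=0,\ \min_zv_z\ge-1\}$. Write $v^+$ and $v^-$ for the positive and negative parts of $v$. Put $b_0\equiv1$ and, for $v\ne0$,

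$$b_v=1+t_\Gamma(v)\,v^+-v^-,\qquad t_\Gamma(v)=\min_{p\in\mathcal P_\Gamma}\frac{p\cdot v^-}{p\cdot v^+}.$$

Thus we make a bet that would be fair under randomization, and discount the winnings just enough to allow for bias. When $m=1$ or $m=J-1$, the discount is $t_\Gamma(v)=1/\Gamma$, and $b_v-1$ is proportional to the tilted statistic of Fogarty (2025).

Let $V^\circ$ be the set of bets with $b_v>0$ everywhere. The next lemma shows that these bets are valid and that no others are needed. Proofs not given in the text are in the appendices.

**Lemma 1.**

(a) *The payoff $b_v$ is nonnegative, continuous in $v$ and nonincreasing in $\Gamma$. For every $p\in\mathcal P_\Gamma$, $p\cdot b_v\le1$.*

(b) *If $v\neq0$ and $1\le\Gamma'<\Gamma$, then $\max_{p\in\mathcal P_{\Gamma'}}p\cdot b_v<1$.*

(c) *For every law $\eta$ on $\mathcal A$, $k_\Gamma(\eta)=\sup_{v\in V^\circ}\sum_z\eta(z)\log b_v(z)$.*

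Sort the sets by decreasing key, breaking ties by index, and let $z_1,\dots,z_n$ be their assignments in this order. Let $\nu$ be the uniform distribution on $V$. Consider a random sequence of bets in which $v_1\sim\nu$. Each later bet repeats its predecessor with probability $1-1/n$, and is otherwise drawn afresh from $\nu$. Averaging over this sequence only, define

$$L_k=E_v\prod_{i=1}^kb_{v_i}(z_i),\qquad P_n(\Gamma)=\min\Big\{1,\ \frac1{\max_{k_0\le k\le n}L_k}\Big\}.$$

The starting index $k_0\in\{1,\dots,n\}$ is fixed in advance. The *uniform switching test* rejects when $P_n(\Gamma)\le\alpha$.

**Theorem 1.** *For every $n$, $k_0$ and $\Gamma$, $P_n(\Gamma)$ is a valid $p$-value. It is nondecreasing in $\Gamma$.*

The test involves no randomization, and for pairs it depends only on the signed ranks. It can be computed in one pass. Starting from $\nu_0=\nu$ and $L_0=1$,

$$\nu_k(dv)=b_v(z_k)\{(1-n^{-1})\nu_{k-1}(dv)+n^{-1}L_{k-1}\nu(dv)\},\qquad L_k=\nu_k(V).$$

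Theorem 1 remains true if $\nu$ is replaced by a distribution on a finite grid.

## 4 Design sensitivity and efficiency of the switching test

Our main result places no condition on the alternative.

**Theorem 2.** *Let $Q$ be any alternative and let $k_0=k_0(n)$ be any sequence of starting indices.*

(a) *Fix $\alpha\in(0,1)$. If $\Gamma<\Gamma^*$, the power of the switching test tends to one. If $\Gamma>\Gamma^*$, every valid test has power at most $\alpha$, and the power of the switching test tends to zero provided $k_0\to\infty$.*

(b) *For every $\Gamma$, $-n^{-1}\log P_n(\Gamma)\to K(Q)$ almost surely. Every sequence of valid $p$-values $P_n'$ has $\limsup(-n^{-1}\log P_n')\le K(Q)$ almost surely.*

(c) *Fix $\Gamma$. The following holds for $a=0$, and for all $a>0$ with at most one exception. Let $\sup\alpha_n<1$ and $-n^{-1}\log\alpha_n\to a$. The type II error $\beta_n$ of the level-$\alpha_n$ switching test satisfies $-n^{-1}\log\beta_n\to B(a)$. The type II errors $\beta_n'$ of any valid level-$\alpha_n$ tests satisfy $\limsup(-n^{-1}\log\beta_n')\le B(a)$.*

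With $k_0\to\infty$, then, the switching test has design sensitivity $\Gamma^*$ and Bahadur slope $2K(Q)$, and neither can be exceeded. The case $a=0$ of part (c) covers a fixed level such as $0.05$.

The proof rests on two lemmas. Let $\mathcal S$ be the class of functions $f(w,z)=\log b_{v(w)}(z)$, where $v(\cdot)$ takes values in $V^\circ$ and is constant on each of finitely many intervals partitioning $\mathbb R$. Every such $f$ is bounded.

**Lemma 2.** (a) *For every $Q$, $K(Q)=\sup_{f\in\mathcal S}E_Qf$.*

(b) *For each $f\in\mathcal S$ and $\epsilon>0$ there is an $n_0$ such that, for all $n\ge n_0$ and all data,*

$$\log L_n\ge\sum_{i=1}^nf(W_i,A_i)-n\epsilon.$$

**Lemma 3.** *For every $Q$ and $\epsilon>0$ there are events $E_n$, almost surely occurring for all large $n$, such that every valid level-$\alpha$ test satisfies*

$$\mathrm{pr}_Q(\text{reject},E_n)\le\alpha e^{n\{K(Q)+\epsilon\}}.$$

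*Proof of Theorem 2.* We begin with (b). Since $P_n(\Gamma)\le1/L_n$, Lemma 2 and the strong law give $\liminf\{-n^{-1}\log P_n(\Gamma)\}\ge K(Q)$. For any valid $P_n'$, Lemma 3 gives

$$\mathrm{pr}_Q\big(P_n'\le e^{-n\{K(Q)+2\epsilon\}},E_n\big)\le e^{-n\epsilon}.$$

The Borel–Cantelli lemma yields the upper bound, which by Theorem 1 also applies to $P_n(\Gamma)$.

For (a), suppose $\Gamma<\Gamma^*$. Then $\eta(W)$ lies outside the closed set $\mathcal P_\Gamma$ with positive probability. Hence $K(Q)>0$, and $P_n(\Gamma)\to0$ by (b).

Suppose instead that $\Gamma>\Gamma^*$, and choose $\Gamma'\in(\Gamma^*,\Gamma)$. Given the keys, the assignments are independent with laws in $\mathcal P_{\Gamma'}\subset\mathcal P_\Gamma$, so no valid test has power above $\alpha$. Also, $(L_k)$ is a nonnegative supermartingale given the keys, as shown in Appendix A. Let $M(v)=\max_{p\in\mathcal P_{\Gamma'}}p\cdot b_v$. Each $v_i$ has law $\nu$, so the inequalities of Ville (1939) and Hölder give

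$$\mathrm{pr}_Q\{P_n(\Gamma)\le\alpha\}\le\alpha E_QL_{k_0}\le\alpha E_v\prod_{i\le k_0}M(v_i)\le\alpha\int M(v)^{k_0}\,d\nu(v).$$

This tends to zero as $k_0\to\infty$, by Lemma 1(b).

For (c), give the laws on $\mathbb R\times\mathcal A$ the topology of setwise convergence. We use Sanov's theorem in this topology (Dembo and Zeitouni, 1998, Theorem 6.2.10). It states that the empirical measure obeys the large deviation principle with rate $D(\cdot\|Q)$, and that the sublevel sets of this rate are compact.

Fix a real $r<B(a)$. By Lemma 2(a), the compact set $\{Q':D(Q'\|Q)\le r\}$ misses the intersection of the closed sets $\{Q':E_{Q'}f\le a+\epsilon\}$ over $f\in\mathcal S$ and $\epsilon>0$. It therefore misses

$$C=\{Q':E_{Q'}f\le a+\epsilon\text{ for all }f\in\mathcal S_0\}$$

for some finite $\mathcal S_0\subset\mathcal S$ and some $\epsilon>0$. If the switching test accepts, then $L_n<1/\alpha_n$. For large $n$, Lemma 2(b) then places the empirical measure in $C$. Sanov's theorem gives $\liminf(-n^{-1}\log\beta_n)\ge r$, and we let $r\uparrow B(a)$.

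Conversely, take any valid tests, and any $Q'$ with $d=D(Q'\|Q)<\infty$ and either $K(Q')<a$ or $K(Q')=0$. Under $Q'$ the acceptance probability has a positive lower limit. This follows from Lemma 3 in the first case and from validity in the second. Now

$$\beta_n'\ge e^{-n(d+\epsilon)}\,\mathrm{pr}_{Q'}\Big\{\text{accept},\ \sum_i\log\frac{dQ'}{dQ}(W_i,A_i)\le n(d+\epsilon)\Big\},$$

so the law of large numbers gives $\limsup(-n^{-1}\log\beta_n')\le d$. Taking the infimum over $Q'$ bounds this limit by $B(0)$ when $a=0$, and by the left limit $B(a-)$ when $a>0$.

Finally, $K$ is convex by Lemma 2(a), so $B$ is convex and nonincreasing. Hence $B(a-)=B(a)$ except possibly at $a=\inf\{a':B(a')<\infty\}$. ∎

The proof is unchanged if the study mixes finitely many types $(J,m)$ of set, as in full matching with bounded set sizes. One lets the key determine the type, and lets a bet have one component for each type.

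When $\eta$ is nondecreasing and at least $1/2$, formula (3) already equals $\Gamma^*$. Otherwise the gap can be large. For the standard Cauchy distribution shifted by $\tau>0$, maximizing $g(y)/g(-y)$ gives

$$\Gamma^*=\{\tau+(1+\tau^2)^{1/2}\}^2.$$

A truncated nondecreasing score is a mixture of indicators of upper intervals. For all such scores, (3) is therefore at most $\sup_{t\ge0}\mathrm{pr}(Y>t)/\mathrm{pr}(Y<-t)$.

- At $\tau=1/2$, this supremum is $2$, whereas $\Gamma^*\approx2.62$. Indeed, $\mathrm{pr}(Y>t)-2\,\mathrm{pr}(Y<-t)$ vanishes at $t=1/2$ and at infinity, and its derivative has the sign of $(t-1/2)(t-5/2)$.
- As $\tau\to\infty$, the supremum is $O(\tau)$, whereas $\Gamma^*>4\tau^2$. Indeed, $1/\mathrm{pr}(Y<-t)=O(\tau)$ for $t\le2\tau$, and $g(y)/g(-y)\le9$ for $y>2\tau$.

Even when the design sensitivities agree, the slopes generally differ. Howard and Pimentel (2021) leave the slope of their test as an open problem, which the next result settles.

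**Proposition 1.** *In the one-sided paired setting, let $G$ be continuous and $\varphi$ regular. Put $s=\rho_\Gamma(1-\rho_\Gamma)\int_{1-x_0}^1\varphi^2$ and*

$$\Psi(\lambda)=\max_{0\le x\le1}\int_{1-x}^1\{\lambda\varphi\bar\eta-\psi(\lambda\varphi)\},\qquad\lambda_*=\sup\{\lambda\ge0:\Psi(\lambda)\ge s\lambda^2/2\}.$$

*The test (2) has Bahadur slope $s\lambda_*^2$. This is strictly below $2K(Q)$ unless, for some $x\in[0,1]$,*

$$\lambda_*\varphi(u)1_{u\ge1-x}=\{\operatorname{logit}\bar\eta(u)-\log\Gamma\}^+\quad\text{for almost every }u.$$

## 5 Bias that grows with the sample size

Theorem 2 holds $\Gamma$ fixed. When $\Gamma^*=\infty$, as under a normal shift, it does not say how much bias can be ruled out with $n$ pairs. One would like a test that succeeds, up to a factor $1+o(1)$, at every sequence $\Gamma_n$ at which any test succeeds. Throughout this section we work in the one-sided paired setting.

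Call $G$ *monotone* if $\eta$ is nondecreasing, that is, if $Y$ has a monotone likelihood ratio with respect to $-Y$. Examples are positive shifts of symmetric log-concave densities, and the rare effects mixtures $(1-\epsilon)N(0,1)+\epsilon N(\tau,1)$ with $\tau>0$. For monotone $G$, the desired property follows from a finite-sample bound.

**Theorem 3.** *Let $G$ be monotone, $\Gamma\ge1$, $0<\delta\le1$, $\Gamma'=(1+\delta)\Gamma$ and $k_0\le\Gamma'$. Put $\mu=n\,\mathrm{pr}\{\eta(W)>\rho_{\Gamma'}\}/\Gamma'$.*

(a) *Every test valid at level $\alpha'$ for $\Gamma'$ has power at most $\min\{\alpha'+\mu,\ (\alpha'e^\mu)^{1/2}\}$.*

(b) *The switching $p$-value satisfies $E\,P_n(\Gamma)\le(30/\delta)\exp(-\delta^2\mu/48)$.*

*In particular, if some test valid at level $\alpha'$ for $\Gamma'$ has power $\gamma>0$, then*

$$E\,P_n(\Gamma)\le\frac{30}\delta\Big(\frac{\alpha'}{\gamma^2}\Big)^{\delta^2/48}.$$

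The last bound does not involve $n$, $\Gamma$ or $G$, and the condition on $k_0$ always holds for $k_0=1$. The following consequence is immediate.

**Corollary 1.** *Fix $\delta\in(0,1]$. Let $G_n$ be monotone and let $\Gamma_n\ge\max(1+\delta,k_0)$. If some valid tests for $\Gamma_n$ have level tending to zero and power tending to one under $G_n$, then $P_n\{\Gamma_n/(1+\delta)\}\to0$ in probability under $G_n$.*

For a normal shift we can locate the boundary explicitly. It separates the switching test from (2), although both have infinite design sensitivity.

**Corollary 2.** *Let $G=N(\tau,1)$ with $\tau>0$, fix $\alpha\in(0,1)$, and let $k_0=O(\log n)$. Put*

$$\Gamma_n^\circ=\exp\big[2\tau\{(2\log n)^{1/2}-\tau\}\big].$$

(a) *For $0<c<1$, the power of the switching test at $c\Gamma_n^\circ$ tends to one.*

(b) *For $c>1$, every valid test has power at most $\alpha+o(1)$ at $c\Gamma_n^\circ$.*

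(c) *For $c>2^{-1/2}$, the test (2) with sign, Wilcoxon or normal scores has power at most $\alpha+o(1)$ at $(\Gamma_n^\circ)^c$.*

Monotonicity cannot simply be dropped from Corollary 1, whatever test is used. The following result adapts the slow-rate arguments of Devroye (1982).

**Theorem 4.** *Let $1\le h_n\to\infty$, however slowly, and take any sequence of tests valid at level $\alpha$ for $\Gamma=h_n$. There is a fixed $G$, with bounded density and $\eta\ge1/2$, under which the lower limit of their power is at most $\alpha$. Yet under this $G$, for every $\Gamma_n=o(n)$, some valid tests for $\Gamma_n$ have level tending to zero and power tending to one.*

## 6 Conclusion and future work

At fixed $\Gamma$, not knowing the alternative costs nothing in design sensitivity or in error exponents. When $\Gamma$ grows, the cost is negligible for monotone alternatives and can be arbitrarily large otherwise.

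We have not studied small-sample power numerically. The constants in Theorem 3 are conservative, and convergence may be slow when the key encodes many variables. As a safeguard, any preferred valid $p$-value $P'$ can be combined with ours through $\min\{nP'/(n-1),\,nP_n(\Gamma)\}$. This is valid by Bonferroni's inequality, and it leaves nearly the whole level to $P'$. It keeps the exponents of Theorem 2, and hence consistency for all $\Gamma<\Gamma^*$.

Two questions remain open: an analogue of Theorem 3 for sets with several controls, and a version of Theorem 2 in which set sizes grow with $n$.

## A Proof of Theorem 1

With the keys fixed, the sorting is deterministic, so $z_1,\dots,z_n$ are independent with laws in $\mathcal P_\Gamma$. By Lemma 1(a), for each fixed sequence of bets, $\prod_{i\le k}b_{v_i}(z_i)$ is a nonnegative supermartingale starting from one. By Tonelli's theorem, so is the average $L_k$. Ville's inequality gives $\mathrm{pr}(\max_kL_k\ge1/\alpha)\le\alpha$.

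The law of the bets does not depend on $\Gamma$, and each payoff is nonincreasing in $\Gamma$. Hence $P_n(\Gamma)$ is nondecreasing. ∎

## B Additional proofs

### B.1 Proof of Lemma 1

In the one-sided paired setting, $p\cdot b_v-1=v\{p(+)/\Gamma-p(-)\}$, which gives (a) and (b).

For general sets, every law in $\mathcal P_\Gamma$ is strictly positive and the uniform law is among them. Thus $0<t_\Gamma(v)\le1$. Compactness makes $t_\Gamma$ continuous away from zero, and its boundedness makes $b_v$ continuous at zero. The sets $\mathcal P_\Gamma$ increase with $\Gamma$, so $t_\Gamma$ is nonincreasing in $\Gamma$. The inequality $p\cdot b_v\le1$ holds by the definition of $t_\Gamma$. This proves (a).

For (b), consider

$$F(x)=\sum_z\{b_v(z)-1\}\prod_jx_j^{z_j}.$$

This polynomial is affine in each coordinate, and nonpositive on $[1,\Gamma]^J$ by (a). Its value at an interior point of the cube is an average, with positive weights, of its values at the vertices. If it vanished at an interior point, it would vanish at every vertex and hence identically, forcing $v=0$. So $F<0$ in the interior.

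Multiplying $x\in[1,\Gamma']^J$ by a constant in $(1,\Gamma/\Gamma')$ moves it into the interior without changing the law (1). Hence $p\cdot b_v<1$ throughout the compact set $\mathcal P_{\Gamma'}$.

We prove (c) for both settings. Let $p^*$ minimize $D(\eta\|p)$ over $\mathcal P_\Gamma$. Jensen's inequality and (a) give

$$\sum_z\eta(z)\log b_v(z)\le D(\eta\|p^*)+\log(p^*\cdot b_v)\le k_\Gamma(\eta).$$

It suffices to attain equality at some $v\in V$. Indeed, $(1-\epsilon)v$ then lies in $V^\circ$ and has payoff $(1-\epsilon)b_v+\epsilon\ge(1-\epsilon)b_v$.

If $\eta\in\mathcal P_\Gamma$, take $v=0$. Otherwise, put $b^*=\eta/p^*$; we find $v$ with $b_v=b^*$. In the one-sided paired setting $p^*(+)=\rho_\Gamma$, and $v=(\eta-\rho_\Gamma)/(1-\rho_\Gamma)$ works.

For general sets, differentiate $D(\eta\|\cdot)$ at $p^*$ in the direction of $p\in\mathcal P_\Gamma$. This gives $p\cdot b^*\le1$, with equality at $p=p^*$. As $p^*>0$ and $b^*\not\equiv1$, the vector $b^*-1$ has entries of both signs. Choose $\kappa>0$ so that

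$$v=\kappa(b^*-1)^+-(b^*-1)^-$$

sums to zero. Then $v\in V$, and $p\cdot v^-/p\cdot v^+\ge1/\kappa$ on $\mathcal P_\Gamma$, with equality at $p^*$. Hence $t_\Gamma(v)=1/\kappa$ and $b_v=b^*$. ∎

### B.2 Proof of Lemma 2

(a) Lemma 1(c) gives $E_Qf\le K(Q)$ for every $f\in\mathcal S$. For the reverse inequality, let $u_1=0,u_2,\dots$ be dense in $V^\circ$, and put

$$\ell_j(w)=E\{\log b_{u_j}(A)\mid W=w\}.$$

By Lemma 1, $0\le\max_{j\le N}\ell_j(w)\uparrow k_\Gamma\{\eta(w)\}$. Choose $N$ with $E\max_{j\le N}\ell_j(W)\ge K(Q)-\epsilon$, and let $j(w)$ be the least maximizing index.

Any Borel set can be approximated, under the law of $W$, by a finite union of intervals. So there is a step function $j'(w)\in\{1,\dots,N\}$ for which $\mathrm{pr}\{j'(W)\ne j(W)\}$ is as small as we like. Since $\ell_1,\dots,\ell_N$ are bounded, we can arrange that $E\,\ell_{j'(W)}(W)\ge K(Q)-2\epsilon$. Take $v(w)=u_{j'(w)}$.

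(b) Suppose $f$ uses $r$ intervals. Each of its bets $u$ has a neighbourhood in $V$ on which $\log b_v\ge\log b_u-\epsilon/2$ at every assignment. Let $\kappa\in(0,1]$ be the least $\nu$-measure of these neighbourhoods.

The intervals split the sorted data into at most $r$ runs. The bets are redrawn exactly at the boundaries between runs with probability at least $n^{-r}(1-1/n)^{n-1}\ge n^{-r}/e$. Given this, every draw lands in the appropriate neighbourhood with probability at least $\kappa^r$. Therefore

$$\log L_n\ge\sum_if(W_i,A_i)-n\epsilon/2-r\log(n/\kappa)-1,$$

which gives the claim for large $n$. ∎

### B.3 Proof of Lemma 3

Enumerate a countable dense set of strictly positive laws in $\mathcal P_\Gamma$. Let $p(w)$ be the first of them with $D\{\eta(w)\|p(w)\}\le k_\Gamma\{\eta(w)\}+\epsilon/2$. One exists, because mixing the minimizer with a small amount of the uniform law raises the divergence by an arbitrarily small amount.

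Let $Q_0$ have the same law of $W$ as $Q$, with conditional law $p(w)$ for $A$. Let $\Lambda_n$ be the likelihood ratio of $Q^n$ to $Q_0^n$. By the strong law, $n^{-1}\log\Lambda_n$ converges $Q$-almost surely to a limit no greater than $K(Q)+\epsilon/2$. Take $E_n=\{\Lambda_n\le e^{n\{K(Q)+\epsilon\}}\}$. A valid test rejects with probability at most $\alpha$ under $Q_0$, and a change of measure finishes the proof. ∎

### B.4 Proof of Proposition 1

Let $n\Psi_n(\lambda)$ be the left side of (2) with $\lambda$ in place of $\lambda_n$, and put $s_n=\sigma_n^2/n$. The level $\alpha$ corresponds to $\lambda=\lambda_n$ through $\log(1/\alpha)=ns_n\lambda^2/2$. The test therefore rejects exactly when $\Psi_n(\lambda)\ge s_n\lambda^2/2$.

Since $\psi$ is convex with $\psi(0)=0$, both $\Psi_n(\lambda)/\lambda$ and $\Psi(\lambda)/\lambda$ are nonincreasing. So the tests are nested in $\alpha$, and the $p$-value is

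$$\exp(-ns_n\hat\lambda_n^2/2),\qquad\hat\lambda_n=\sup\{\lambda\ge0:\Psi_n(\lambda)\ge s_n\lambda^2/2\}.$$

We use Lemmas 2 and 3 of Howard and Pimentel (2021). The first states that $n^{-1}\sum_ic_i1_{Y_{(i)}>0}\to\int\varphi\bar\eta$ almost surely for regular $\varphi$. The second states that $n^{-1}\sum_ih\{i/(n+1)\}\to\int h$ when $h\ge0$ is integrable, almost everywhere continuous, and satisfies the second condition in Section 2.3.

Apply the first to the truncation of $\varphi$ to $[1-x,1)$. Apply the second to the truncations of $\varphi^2$ and of $\psi(\lambda\varphi)\le\lambda\varphi$. The resulting sums are monotone in $x$ and have continuous limits on $[0,1]$, so convergence at rational $x$ implies uniform convergence. Thus $s_n\to s>0$ and, almost surely, $\Psi_n(\lambda)\to\Psi(\lambda)$ for all rational $\lambda>0$.

Now $\lambda_*$ is finite because $\Psi(\lambda)\le\lambda\int\varphi$. The strictly decreasing function $\Psi(\lambda)/\lambda-s\lambda/2$ is positive for $0<\lambda<\lambda_*$ and negative for $\lambda>\lambda_*$. Hence $\hat\lambda_n\to\lambda_*$, and the slope is $s\lambda_*^2$. By continuity of $\Psi$, this equals $2\Psi(\lambda_*)$.

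Finally, $k_\Gamma(\eta)=\sup_{y\ge0}\{y\eta-\psi(y)\}$. For $\eta<1$ the unique maximizer is $(\operatorname{logit}\eta-\log\Gamma)^+$, and for $\eta=1$ there is none. Integrating gives $\Psi(\lambda_*)\le K(Q)$, with equality only under the stated condition. ∎

### B.5 Proof of Theorem 3

Write $\rho'=\rho_{\Gamma'}$ and $q=\mathrm{pr}\{\eta(W)>\rho'\}$, so that $\mu=nq/\Gamma'$.

(a) Let $Q_0$ be obtained by replacing $\eta$ with $\min(\eta,\rho')$. A valid test rejects with probability at most $\alpha'$ under $Q_0$. The total variation distance between $Q^n$ and $Q_0^n$ is at most $nq(1-\rho')\le\mu$, which gives the first bound.

The likelihood ratio for one pair is at most $1/\rho'=1+1/\Gamma'$ when $\eta(W)>\rho'$, and equals one otherwise. The likelihood ratio $\Lambda_n$ of the sample therefore satisfies

$$E_{Q_0}\Lambda_n^2=E_Q\Lambda_n\le(1+q/\Gamma')^n\le e^\mu.$$

The Cauchy–Schwarz inequality gives the second bound.

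(b) Let $N$ count the pairs with $\eta(W_i)>\rho'$. By monotonicity, these are the first $N$ pairs in sorted order. Let $I=[\delta/10,\delta/5]$. For $v\in I$ we have

$$\frac1{1-v}\le1+\frac\delta4,\qquad\frac{\Gamma'}{\Gamma+v}\ge\frac{1+\delta}{1+\delta/5}\ge1+\frac{2\delta}3.$$

The conditional mean of $1/b_v(A)$ is decreasing in $\eta(W)$. On the event $\eta(W)>\rho'$, therefore,

$$E\{1/b_v(A)\mid W\}-1\le(1-\rho')\,v\Big(\frac1{1-v}-\frac{\Gamma'}{\Gamma+v}\Big)\le-\frac1{2\Gamma'}\cdot\frac\delta{10}\cdot\frac{5\delta}{12}=-\frac{\delta^2}{48\Gamma'}.$$

Independence of the original pairs now gives

$$E\prod_{i\le N}b_v(z_i)^{-1}\le\Big(1-\frac{q\delta^2}{48\Gamma'}\Big)^n\le e^{-\delta^2\mu/48}.$$

The bet is never redrawn with probability at least $1/e$, so

$$L_N\ge e^{-1}\int_I\prod_{i\le N}b_v(z_i)\,dv.$$

Jensen's inequality for the uniform distribution on $I$ yields $E(1/L_N)\le(10e/\delta)e^{-\delta^2\mu/48}$.

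Next, $N$ is binomial with parameters $n$ and $q$, and $k_0\le\Gamma'$. Using $1-e^{-x}\ge x/2$ on $[0,1]$,

$$\mathrm{pr}(N<k_0)\le e\,E(e^{-N/\Gamma'})\le e^{1-\mu/2}.$$

Since $P_n(\Gamma)\le1/L_N+1_{N<k_0}$ and $11e<30$, part (b) follows. The final assertion holds because (a) gives $e^{-\mu}\le\alpha'/\gamma^2$. ∎

### B.6 Proof of Corollary 2

Here $\eta(w)/\{1-\eta(w)\}=e^{2\tau w}$. For $\Gamma'=e^{2\tau t}$ with $t\to\infty$, the normal tail estimate gives

$$\mu=ne^{-2\tau t}\,\mathrm{pr}(|Y|>t)\sim\frac{n\,e^{-(t+\tau)^2/2}}{(2\pi)^{1/2}\,t}.$$

At $\Gamma'=c\Gamma_n^\circ$ we have $t+\tau=(2\log n)^{1/2}+(\log c)/(2\tau)$. Thus $\mu\to\infty$ for $c<1$ and $\mu\to0$ for $c>1$. Part (b) follows from Theorem 3(a). Part (a) follows from Theorem 3(b), with $\delta$ chosen so that $(1+\delta)c<1$.

For (c), let $\Gamma=(\Gamma_n^\circ)^c$. Then $q=\mathrm{pr}\{\eta(W)>\rho_\Gamma\}=n^{-c^2+o(1)}$. For the three scores, $\max_ic_i=n^{o(1)}$ and $\lambda_n=O\{(\Gamma/n)^{1/2}\}$.

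Given the keys, couple the signs monotonically with independent signs that are positive with probabilities $\min\{\eta(W_i),\rho_\Gamma\}$. The expected number of disagreements is at most $nq/\Gamma$. The two versions of the left side of (2) therefore differ in mean absolute value by at most

$$\lambda_n\max_ic_i\cdot nq/\Gamma\le n^{1/2-c^2+o(1)}\to0.$$

For the coupled signs, the exponentials of the partial sums in (2) form a supermartingale. Ville's inequality then bounds the original rejection probability by $\alpha e^\epsilon+o(1)$ for every $\epsilon>0$. ∎

### B.7 Proof of Theorem 4

Choose $n_1<n_2<\cdots$ with $h_{n_j}\ge2^{j+2}$. For each $j\ge1$, divide $(0,1)$ into $jn_j^2$ equal cells, and divide each cell into $2^{j+1}$ equal subcells. Select one subcell uniformly at random from each cell, independently over all cells and all $j$. Let $C_j$ be the union of the subcells selected at stage $j$, and let $C=\bigcup_jC_j$. The Lebesgue measure of $C$ is at most $\sum_j2^{-j-1}=1/2$.

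Define $G_C$ by taking $W$ uniform on $(0,1)$, with $\eta=1/2$ on $C$ and $\eta=1$ elsewhere. Its density is bounded by one.

Draw $C$, and then draw $n_j$ observations from $G_C$. With probability at least $1-1/j$, the keys lie in distinct stage-$j$ cells. Condition on such keys and on all $C_l$ with $l\ne j$. The events $\{W_i\in C_j\}$ are then independent, each with probability $2^{-j-1}$. So the signs are independent, and each is negative with probability at least $2^{-j-2}\ge1/(1+h_{n_j})$.

This is a null law for $\Gamma=h_{n_j}$. The power at sample size $n_j$, averaged over $C$, is therefore at most $\alpha+1/j$. By Fatou's lemma, there is a realization of $C$ for which the lower limit of the power is at most $\alpha$.

For this $C$, consider the test that rejects when at least $n/4$ keys fall outside $C$ and all of those pairs have positive signs. Its power under $G_C$ tends to one. It is valid for $\Gamma_n$ at level $(1+1/\Gamma_n)^{-n/4}$, which tends to zero whenever $\Gamma_n=o(n)$. ∎
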